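# Scale-invariant gradient estimates for the linearized translator equation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Haslhofer and Hershkovits proved a sharp gradient estimate for rotationally symmetric solutions of the linearized translator equation on the oval-bowls in $\mathbb R^4$. We prove such an estimate on every strictly convex noncollapsed translator in every dimension. We assume no symmetry of the solution, and only a Dini condition on the right-hand side. The estimate is local. In the original setting of a Dirichlet problem at height $h$, it extends the range of heights from $\exp((\log h)^{1/4})$ to $h/(\log h)^{1+\varepsilon}$.

## 1. Introduction

Let $n\ge2$, and let $\phi:\mathbb R^n\to\mathbb R$ satisfy $D^2\phi>0$ and
$$\operatorname{div}(H\,D\phi)=H,\qquad H=(1+|D\phi|^2)^{-1/2}.$$
Thus $M=\operatorname{graph}\phi\subset\mathbb R^{n+1}$ is a noncollapsed translator that does not split off a line, and $H$ is its mean curvature. We normalize $\min\phi=\phi(0)=0$. After division by $H$, the linearized translator equation $\operatorname{div}(a_\phi Du)+b_\phi\cdot Du=f$ of [CHH2, CHH3] reads
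$$\mathcal Lu:=\Delta u+\langle e_{n+1}+2\nabla\log H,\nabla u\rangle=F,\qquad F=f/H .$$
Here $\nabla$ and $\Delta$ refer to $M$, and $D$ is the Euclidean derivative. We write $\nabla^\Sigma$ for the gradient along the level sets $\Sigma_\eta=\{\phi=\eta\}$, and set $\Omega_h=\{\phi<h\}$.

### 1.1. The best previous result

Let $n=3$ and let $M$ be an oval-bowl. Then $\phi=\phi(x,r)$, where $z=(x,x')\in\mathbb R\times\mathbb R^2$ and $r=|x'|$. Let $u$ be an $\mathrm{SO}(2)$-invariant solution in $\Omega_h$ that vanishes on $\partial\Omega_h$. The variables of [CHH3] are $\tau=-\log\phi$, $y=x/\sqrt\phi$, $v=r/\sqrt\phi$, and
$$w=\frac{u}{\sqrt\phi\,\phi_r},\qquad g=\frac{\sqrt\phi\,F}{\phi_r},\qquad W=\frac{u}{\sqrt\phi\,\phi_x},\qquad G=\frac{\sqrt\phi\,F}{\phi_x}.$$
Here $w,g$ are functions of $(y,\tau)$, and $W,G$ are functions of $(v,\tau)$. Fix $\mu\ge0$, a small $\theta$, and large $\ell,h_0$. Below, bounds on $g,g_y,w_y$ refer to $\{y\ge\ell,\ v\ge\theta\}$, and bounds on $G,G_v,W_v$ refer to $\{y\ge\ell,\ v\le\theta\}$.

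* **(H1)** For $|y|\le\ell$, we have $|w|\le A|\tau|^{-1-\mu}$ if $h_0\le\phi\le h/e$, and $|w|\le A|\tau|^{-1/2-\mu}$ if $h/e\le\phi\le h$. Also $|u|\le A$ on $\Sigma_{h_0}$.
* **(H2)** For $h_0\le\phi\le h$, we have $|g|\le A|\tau|^{-\mu}(\sqrt2-v)^2$ and $|G|\le A|\tau|^{-\mu}\big(|\tau|^{1/2}+v^{-3}\min(1,v^2|\tau|/\ell^2)\big)$.
* **(H3)** For $h_0\le\phi\le h_1$, we have $|g_y|\le A|\tau|^{-1/2-\mu}(\sqrt2-v)^{3/2}$ and $|G_v|\le A|\tau|^{-\mu}(v^{-2}+|\tau|^{1/2})$.

The main theorem of [CHH3] takes $\log h_1=(\log h)^{1/2}-1$. It concludes that
$$|w_y|\le CA|\tau|^{-1/2-\mu}(\sqrt2-v)^{1/2},\qquad |W_v|\le CA|\tau|^{-\mu}(1+v|\tau|^{1/2})\tag{1}$$
at heights $h_0\le\phi\le\exp((\log h)^{1/4})$. It builds on the inner-outer estimate of [CHH2]. Its proof uses a scalar equation for $W_v$, which is available because there is only one space variable.

I know of no stronger result. Bamler and Lai [BL1, BL2] have since classified noncollapsed translators in all dimensions. We use their work only for the shape of $M$.

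### 1.2. New results

In Theorems A–C the dimension is arbitrary, and $u$ and $F$ need have no symmetry. Constants depend only on $M$ unless stated otherwise. Put $\langle z\rangle=3+|z|$.

Standard interior estimates work up to the scale $1/H$, which can be as small as $|z|/\log|z|$. The point is to go beyond that scale.

**Theorem A.** *If $\mathcal Lu=0$ in $B_R(z_0)\subset\mathbb R^n$ and $R\ge1/H(z_0)$, then*
$$|Du(z_0)|\le\frac CR\,\frac{\log(\langle z_0\rangle+R)}{\log\langle z_0\rangle}\operatorname*{osc}_{B_R(z_0)}u .$$
*Unless $M$ is the round bowl, the factor $\log R$ is optimal as $R\to\infty$. Moreover, every entire solution of growth $O(|z|^\gamma)$ with $\gamma<2$ has the form $a+b\cdot D\phi$.*

For the inhomogeneous equation we use the Dini norm
$$[F]_B=\sum_{i\ge0}\ \sup\big\{H^{-2}|F|(z):\ z\in B,\ 2^i\le H^{-1}(z)<2^{i+1}\big\},\qquad \sup\emptyset=0 .$$
Right-hand sides are bounded Borel functions, and are $C^1$ on each level set whenever $\nabla^\Sigma F$ appears. Solutions are continuous up to the boundary and lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$.

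**Theorem B.** *Let $B=B_R(z_0)$ with $R\le\langle z_0\rangle/2$, and let $\phi(z_0)+1\le h\le\infty$. If $\mathcal Lu=F$ in $B\cap\Omega_h$ and $u=0$ on $B\cap\partial\Omega_h$, then*
$$|\nabla u(z_0)|\le C\Big(\frac1R\sup_{B\cap\Omega_h}|u|+\frac1R[F]_{B\cap\Omega_h}+[\nabla^\Sigma F]_{B\cap\Omega_h}\Big).$$

Call $\Psi:[3,\infty)\to(0,\infty)$ *$N$-doubling* if $\Psi(s)\le N\Psi(s')$ whenever $\frac12\le s/s'\le2$. We write $\Psi(z)=\Psi(\langle z\rangle)$ and $B(z)=B_{\langle z\rangle/2}(z)$. The *outer region* is $\mathcal O_\ell=\{|z|>\ell\sqrt{1+\phi}\}$.

**Theorem C.** *For every $N$ there are $\ell$ and $C$, independent of $h$, with the following property. Let $\Psi$ be $N$-doubling, let $\mathcal Lu=F$ in $\Omega_h$, and let $u=0$ on $\partial\Omega_h$. Suppose that $|u|\le\Psi$ on $\Omega_h\setminus\mathcal O_\ell$, and that*
$$[F]_{B(z)\cap\Omega_h}+\langle z\rangle[\nabla^\Sigma F]_{B(z)\cap\Omega_h}\le\Psi(z)\qquad(z\in\Omega_h).$$
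*Then $|u|+\langle z\rangle|\nabla u|\le C\Psi$ on $\Omega_{h-1}$.*

Estimate (1) corresponds to the weight $\Psi(s)=s^2(\log s)^{-1-\mu}$. We also improve it in its own setting.

**Corollary D.** *In the setting of §1.1, let $0<\varepsilon\le1$, and let $\ell,h_0$ be large in terms of $M,\mu,\theta,\varepsilon$. Assume (H1)–(H3) for some $h_1\in[h_0,h]$. Then (1) holds for $y\ge\ell+1$, with $C$ independent of $h$ and $h_1$, in the following ranges.*

1. *For $eh_0\le\phi\le h_1/(\log h_1)^{1+\varepsilon}$.*
2. *For $eh_0\le\phi\le h/e$, if $h_1=h$ and the first bound in (H1) holds up to height $h$.*

With the $h_1$ of [CHH3], part 1 already reaches height $\exp((1-o(1))(\log h)^{1/2})$. With $h_1=h$ it reaches $h/(\log h)^{1+\varepsilon}$. The edge strips $\ell\le y\le\ell+1$ and $h_0\le\phi\le eh_0$ involve only local estimates; see the remark in §6.

**Method.** We do not differentiate the equation for $u$. We use compactness and correctors, in the manner of Avellaneda–Lin [AL]. The analysis by spherical harmonics on a shrinking cylinder follows the idea of neck improvement in [BC]. The device of adding a redundant time variable comes from [CHH2]. A single barrier built from $1/H$ handles the tips, so no numerical information about the bowl is needed.

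## 2. Preliminaries

### 2.1. Quoted facts

**(S1)** $M$ is noncollapsed [BLL]. Hence its second fundamental form satisfies $|\nabla^j\mathrm{II}|\le C_jH^{j+1}$ [HK]. The flow $M_t=M+te_{n+1}$ has a shrinking cylinder $\mathbb R^{d+1}\times S^m$, with $d\ge0$ and $m\ge1$, as its tangent flow at $-\infty$ [W, HK].

**(S2)** In suitable coordinates $z=(x,x')\in\mathbb R^d\times\mathbb R^{m+1}$, the function $\phi$ depends only on $x$ and $r=|x'|$. The profile $v$ defined by $\phi(e^{-\tau/2}y,e^{-\tau/2}v(y,\tau))=e^{-\tau}$ satisfies
$$v=\sqrt{2m}\Big(1-\frac{|y|^2-2d}{4|\tau|}\Big)+o(|\tau|^{-1})\quad\text{in }C^1_{\rm loc}(\mathbb R^d)\text{ as }\tau\to-\infty .$$
The case $d=0$ is the round bowl.

For oval-bowls, (S2) is proved in [CHH1]; see [CHH2, Theorem 2.1]. In general, the symmetry and the normalization of $\phi$ come from [BL2, Theorems 1.2, 1.3].

The expansion is obtained as follows. By [DZ, Theorem 1.2], the renormalized flow is the graph of $(\xi^\top Q\xi-2\operatorname{tr}Q+o(1))/|\tau|$ over the cylinder, where $\xi\in\mathbb R^{d+1}$ and $Q$ has eigenvalues in $\{0,-\sqrt{2m}/4\}$. The kernel of $Q$ is that of the invariant $\mathsf Q$ of [BL1, §7], which parametrizes the same quadratic mode. By [BL2, Theorem 1.6], this kernel contains $e_{n+1}$, and $M$ splits off every kernel direction orthogonal to $e_{n+1}$. So the kernel is $\mathbb Re_{n+1}$.

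### 2.2. The parabolic operator

For $X=(z,x_{n+1})$ put $T(X)=x_{n+1}-\phi(z)$ and $q=1/H=|DT|\ge1$. The function $T$ is concave, and $M_t=\{T=t\}$. By (S1) and the evolution equations,
$$|D^jT|\le C_jq^{2-j}\qquad(j\ge1).$$
In particular $|D^2T|\le C_0$. Thus $q$ is Lipschitz, $q\le C\langle z\rangle$, and $|\nabla\log H|\le CH$.

Let $D_t$ be the normal time derivative of the flow. For functions on $\mathbb R^{n+1}$ define
$$\mathcal P\psi=(D_t-\Delta)\psi-2\langle\nabla\log H,\nabla\psi\rangle=-\operatorname{tr}_{M_t}D^2\psi-2\langle\nabla\log H,\nabla\psi\rangle .$$
In the coordinates $(z,t=T)$ we have $\mathcal P=\partial_t-\mathcal L$. From $D_tH=\Delta H+|\mathrm{II}|^2H$ and the symmetry we get
$$\mathcal PT=1,\qquad\mathcal Pq=-|\mathrm{II}|^2q\le-\frac Hn,\qquad\mathcal Pr=-\frac mr+O(H),\qquad|\mathcal PX|\le\frac{2|\nabla q|}q.\tag2$$
Since $\langle\nabla H,e_{n+1}\rangle=-D_tH=O(H^3)$, we have
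$$\mathcal L\phi=1+O(H^2),\qquad|\nabla\phi|^2=1-H^2 .\tag3$$
Differentiating the translator equation gives $\mathcal L\partial_i\phi=0$.

Given a base point $X_0$ over $z_0$, write $T_0,q_0$ for the values of $T,q$ there. Set
$$P_\rho=\{|X-X_0|<\rho,\ 0\le T_0-T<\rho^2\}.$$
After rescaling, $\mathcal P$ is uniformly parabolic with uniformly smooth coefficients on $P_{cq_0}$. Hence, if $\rho\le\Lambda q_0$, the standard interior estimates give
$$|\nabla\psi(X_0)|\le C\big(\rho^{-1}\operatorname*{osc}_{P_\rho}\psi+\rho\sup_{P_\rho}|\mathcal P\psi|\big),\tag4$$
$$\rho|\nabla\psi|+\rho^2|\nabla^2\psi|+\rho^2|D_t\psi|\le C\operatorname*{osc}_{P_\rho}\psi\quad\text{on }P_{c\rho},\quad\text{if }\mathcal P\psi=0.\tag5$$
Here $c$ and $C$ depend on $\Lambda$.

### 2.3. The barrier

**Lemma 2.1.** *For all $X_0$ and $s>0$ there is a locally Lipschitz function $E_s$ on $\{0\le T_0-T\le s^2\}$ with*
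$$e^{|X-X_0|/s}\le E_s\le Ce^{|X-X_0|/s},\qquad\mathcal PE_s\ge\Big(\frac1{s^2}+\frac1{sr}\Big)E_s .$$

*Proof.* We use only scale-invariant bounds, so we may rescale to $s=1$. Let
$$\chi=\sqrt{1+|X-X_0|^2}+e^{-r}+\Lambda e^{-q}+\Lambda'(1+T-T_0).$$
By (2), $\mathcal P$ applied to the first two terms is at least $1/r-C-CH$. Since $He^{-q}\ge H(1-q)=H-1$,
$$\mathcal Pe^{-q}=e^{-q}(-\mathcal Pq-|\nabla q|^2)\ge H/n-C .$$
Choose $\Lambda$ to absorb the term $CH$. The gradient $\nabla\chi$ is bounded independently of $\Lambda'$. So for large $\Lambda'$ we have $\mathcal P\chi-|\nabla\chi|^2\ge1+1/r$. Take $E_1=e^\chi$. The axis $\{r=0\}$ has codimension at least $2$ in $M_t$, so the inequality holds weakly across it. ∎

### 2.4. Dyadic slabs

Put $s_j=2^jq_0$ and
$$S_0=\{0\le T_0-T\le s_0^2\},\qquad S_j=\{s_{j-1}^2<T_0-T\le s_j^2\}\quad(j\ge1).$$
On $S_j$ write $\lambda=1+|X-X_0|/s_j$. Then
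$$c\,s_j/\lambda\le q\le C\lambda s_j\qquad\text{on }S_j.\tag6$$
The upper bound holds because $q$ is Lipschitz. For the lower bound let $X_1=X_0+DT(X_0)/C_0$, so that $T(X_1)\ge T_0+q_0^2/(2C_0)$. By concavity,
$$cs_j^2\le T(X_1)-T(X)\le q(X)|X-X_1|\le Cq(X)\lambda s_j .$$

Let $\alpha_i$ be the terms of the series $[F]_B$. We call $\omega(s)=2\sum_i\alpha_i\min(s/2^i,2^i/s)$ the *envelope* of $F$. It satisfies
$$q^2|F|\le\omega(q),\qquad\omega(s)\le\max\Big(\frac s{s'},\frac{s'}s\Big)\omega(s'),\qquad\sum_j\omega(s_j)\le C[F]_B.\tag7$$

Let $B$ be a ball and let $B\times(t_1,t_2]$ be a cylinder in the coordinates $(z,t)$. We write $\mathcal GF$ for the solution of $\mathcal P\psi=F$ on this cylinder with zero parabolic boundary values. Put $[F]^*_B=[\min(1,r/q)F]_B\le[F]_B$.

**Lemma 2.2.** *$|\mathcal GF|\le C[F]^*_B$, with $C$ independent of the cylinder.*

*Proof.* Let $X_0$ be any point of the cylinder, and let $\omega$ be the envelope of $\min(1,r/q)F$. By (6) and (7),
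$$|F|\le C\omega(s_j)\lambda^3\big(s_j^{-2}+(s_jr)^{-1}\big)\qquad\text{on }S_j .$$
The function $\mathcal G(F1_{S_j})$ vanishes before time $T_0-s_j^2$. Comparison with $E_{s_j}$ gives $|\mathcal G(F1_{S_j})|(X_0)\le C\omega(s_j)$. Now sum over $j$. ∎

## 3. The inner-outer estimate and the gradient of $\phi$

**Lemma 3.1.** *For each $\delta\in(0,\frac12]$, the following holds for all large $\ell$. Let $\mathcal O\subset\mathcal O_\ell$ be open, $z_0\in\mathcal O$, and $B=B_{\delta\langle z_0\rangle}(z_0)$. If $\mathcal Lu=F$ in $\mathcal O$, then*
$$|u(z_0)|\le\sup_{\bar B\cap\partial\mathcal O}|u|+\delta\sup_{B\cap\mathcal O}|u|+C[F]^*_{B\cap\mathcal O}.$$

*Proof.* Put $\rho=\delta\langle z_0\rangle$ and $s^2=4\langle z_0\rangle^2/\ell^2+\rho$. Since $\langle z_0\rangle\ge\ell$, we have $s/\rho\to0$ as $\ell\to\infty$, uniformly in $z_0$.

Form $\mathcal G$ on $B\times(T_0-s^2,T_0]$. The function $\psi=u+\mathcal G(F1_{\mathcal O})$ satisfies $\mathcal P\psi=0$ over $B\cap\mathcal O$. There $0\le\phi\le s^2-\rho$, so $x_{n+1}\le x_{n+1}(X_0)-\rho$ at the initial time. Thus every point of the parabolic boundary has $z\in\partial\mathcal O$ or $|X-X_0|\ge\rho$. By Lemma 2.2 and the maximum principle,
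$$|\psi|\le\sup_{\bar B\cap\partial\mathcal O}|u|+C[F]^*_{B\cap\mathcal O}+e^{-\rho/s}E_s\sup_{B\cap\mathcal O}|u| .$$
Evaluate at $X_0$ and take $\ell$ large. ∎

**Corollary 3.2.** *Let $\Psi$ be $N$-doubling, let $\ell\ge\ell(N)$, and let $\mathcal Lu=F$ in an open set $\mathcal O\subset\mathcal O_\ell$. Suppose that $u/\Psi$ is bounded, that $|u|\le\Psi$ on $\partial\mathcal O$, and that $[F]^*_{B(z)\cap\mathcal O}\le\Psi(z)$ for $z\in\mathcal O$. Then $|u|\le C(N)\Psi$ in $\mathcal O$.*

*Proof.* Lemma 3.1 with $\delta=1/(2N)$ gives $\sup|u|/\Psi\le N+C+\frac12\sup|u|/\Psi$. ∎

From now on put $\sigma(z)=\langle z\rangle/\log\langle z\rangle$ and $\xi=(x,x_{n+1})$.

**Lemma 3.3.** *Uniformly as $|z|\to\infty$,*
$$D_x\phi=\frac{x+o(|z|)}{2\log|z|}.\tag8$$
*Moreover, at every point,*
$$r+\sigma\le Cq,\qquad|DT+x'/m|\le C\sigma,\qquad|\nabla q|\le C\sigma/q.\tag9$$

*Proof.* By (S2) and $|D^2\phi|\le C_0$, the blow-downs $\rho^{-2}\phi(\rho\,\cdot)$ converge to $r^2/(2m)$ in $C^1_{\rm loc}$. Also $D_x\phi=-\phi_rD_yv$. So (S2) gives (8) outside $\mathcal O_\ell$, for each fixed $\ell$.

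Apply Corollary 3.2 to $\partial_{x_i}\phi$ with the $2$-doubling weight $C(\sigma+\epsilon\langle z\rangle)$, and let $\epsilon\to0$. This gives $|D_x\phi|\le C\sigma$ everywhere.

Next apply Lemma 3.1 on $\mathcal O_\ell$ to $\partial_{x_i}\phi-x_i(z_0)/(2\log|z_0|)$. Its value at $z_0$ is at most $(C\delta+o(1))\sigma(z_0)$ in absolute value, with $C$ independent of $\delta$. This proves (8).

The bound $q\ge c\sigma$ follows from (8) where $|x|\ge|z|/2$, and from the blow-down elsewhere.

The translator equation says $(\delta_{ij}-H^2\phi_i\phi_j)\phi_{ij}=1$. Hence $\phi-|\cdot-(x,0)|^2/(2n)$ attains its maximum over $\bar B_r((x,0))$ on the boundary. Using $|D_x\phi|\le C\sigma$ and convexity, we get
$$r\phi_r\ge\phi(x,r)-\phi(x,0)\ge r^2/(2n)-C\sigma r .$$
Therefore $r\le Cq$.

Apply (5) to $\partial_{x_i}\phi$ at scale $cq$. This gives $|DD_\xi T|\le C\sigma/q$. Also $|\nabla r|=|D_\xi T|/q\le C\sigma/q$. Since $q=|DT|$ depends only on $(\xi,r)$, it follows that $|\nabla q|\le C\sigma/q$.

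Finally, consider the equation $\operatorname{tr}_{M_t}D^2T=-1$. The spherical directions contribute $-m\phi_r/r$, and the other directions contribute $O(\sigma/q)$. Thus $|\phi_r-r/m|\le C\sigma r/q\le C\sigma$. ∎

## 4. The homogeneous equation

**Lemma 4.1.** *For each $\gamma\in(1,2)$ there are $\kappa\in(0,\frac14)$, $\epsilon>0$ and $C_1$ with the following property. Suppose that $q_0+\sup_{B_\rho(z_0)}\sigma\le\epsilon\rho$ and that $\mathcal P\psi=0$ in $P_\rho$. Then there is $b\in\mathbb R^{n+1}$ with*
$$|b|\le\frac{C_1}\rho\operatorname*{osc}_{P_\rho}\psi,\qquad\operatorname*{osc}_{P_{\kappa\rho}}(\psi-b\cdot X)\le\frac{\kappa^\gamma}4\operatorname*{osc}_{P_\rho}\psi .$$

*Proof.* **Step 1: the model.** Fix $\beta\in(\gamma,2)$ and put $t=T_*=-r^2/(2m)$. Suppose $|\psi|\le1$ and
$$\partial_t\psi=\Delta_\xi\psi+r^{-2}\Delta_{S^m}\psi\qquad\text{on }\{|X|<1,\ r>0\}.\tag{10}$$
Split $\psi=\psi^0(\xi,t)+\psi^1(\xi,t)\cdot x'+\psi^2$ into spherical harmonics of degrees $0$, $1$ and at least $2$.

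Both $\psi^0$ and $\psi^1$ solve the heat equation, with $|\psi^0|\le1$ and $|\psi^1|\le C/r$. The bounded function $J=\|\psi^2\|_{L^2(S^m)}$ satisfies $(\partial_t-\Delta_\xi)J\le-2(m+1)r^{-2}J$ weakly. Since $\partial_tr^{-\beta}=\beta m\,r^{-\beta-2}$, the function $r^{-\beta}J$ is a subsolution of the heat equation.

Both $r^{-1}$ and $r^{-\beta}$ are integrable in $t$ up to $t=0$. So the mean value inequality bounds $\psi^1$ and $r^{-\beta}J$ on $\{|X|<\frac12\}$. On $\{|X|\le\frac14\}$, interior estimates now bound the derivatives of $\psi^0$ and $\psi^1$. Applied at scale $r$, they also give $|\psi^2|\le Cr^\beta$. Hence there are $a$ and $b$, with $|b|\le C_1$, such that
$$|\psi-a-b\cdot X|\le C_1|X|^\beta\qquad(|X|\le\tfrac14).\tag{11}$$
The same argument at other points of the axis shows that $\psi$ extends continuously to $\{|X|<1\}$. Fix $\kappa$ with $2C_1\kappa^\beta<\kappa^\gamma/4$.

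**Step 2: compactness.** Suppose the lemma fails along a sequence $\epsilon_i\to0$. Translate and rescale so that $X_0=0$, $T_0=0$ and $\rho=1$. Denote the resulting objects by $T_i$, $P^i_1$ and $\psi_i$, normalized so that $\operatorname{osc}\psi_i=1$ and $|\psi_i|\le1$.

By (9), $T_i\to T_*$ in $C^1$ on the unit ball, and the convergence is smooth off the axis. So a subsequence of $\psi_i$ converges smoothly off the axis to a solution $\psi$ of (10).

We claim that $\sup_{P^i_\kappa}|\psi_i-\psi|\to0$. It suffices to show that $\psi_i(Y_i)\to\psi(Y)$ whenever $Y_i\in P_\kappa^i$ converges to a point $Y$ of the axis. For small $\delta,s>0$ consider
$$\{|X-Y_i|\le\delta,\ 0\le T_i(Y_i)-T_i\le s^2\}\subset P^i_1 .$$
On the initial slice of this region, $r\to\sqrt{2m}\,s$, so $\psi_i-\psi\to0$ uniformly there. On its lateral boundary, the barrier $E_s$ based at $Y_i$ is at least $e^{\delta/s}$. The maximum principle gives
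$$\limsup_i|\psi_i(Y_i)-\psi(Y)|\le\operatorname*{osc}_{|X-Y|\le2\delta}\psi+Ce^{-\delta/s}.$$
Letting $s\to0$ and then $\delta\to0$ proves the claim. By (11), the conclusion of the lemma then holds for large $i$, a contradiction. ∎

**Proposition 4.2.** *Let $R\le\langle z_0\rangle$ and $\mathcal P\psi=0$ in $P_R$. Then $|\nabla\psi(X_0)|\le CR^{-1}\operatorname{osc}_{P_R}\psi$. If $R\ge q_0/4$, the same bound holds for $|D\psi(X_0)|$.*

*Proof.* Put $\sigma_0=\sigma(z_0)$. On $B_R(z_0)$ we have $\sigma\le2\sigma_0\le Cq_0$. So, for a large fixed $\Lambda$, Lemma 4.1 with $\gamma=3/2$ applies at all scales $\rho\in[\Lambda q_0,R]$.

At such a scale, (2) and (9) give $q^2|\mathcal PX|\le C\min(q,\sigma_0)\le C\sqrt{\sigma_0q}$ on $B_\rho(z_0)$. Also $q\le C\rho$ there. On $B_\rho(z_0)\times(T_0-\rho^2,T_0]\supset P_\rho$ define the corrected coordinates $\Phi_\rho=X-\mathcal G(\mathcal PX)$. By Lemma 2.2,
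$$\mathcal P\Phi_\rho=0,\qquad|\Phi_\rho-X|\le C\sqrt{\sigma_0\rho}.$$

Let $\rho_i=\kappa^iR$, $\delta_i=\sqrt{\sigma_0/\rho_i}$ and $b_0=0$. Given $b_i$, put $e_i=\rho_i^{-1}\operatorname{osc}_{P_{\rho_i}}(\psi-b_i\cdot X)$. While $\rho_i\ge\Lambda q_0$, apply Lemma 4.1 to $\psi-b_i\cdot\Phi_{\rho_i}$ and set $b_{i+1}=b_i+b$. Then
$$|b_{i+1}-b_i|\le C_1e_i+C\delta_i|b_i|,\qquad e_{i+1}\le\tfrac12e_i+C\delta_i|b_i| .$$
Thus $Z_i=|b_i|+2C_1e_i$ satisfies $Z_{i+1}\le(1+C\delta_i)Z_i$. Over these indices $\sum\delta_i\le C$, so $Z_i\le Ce_0$.

At the first index with $\rho_i<\Lambda q_0$ we therefore have $\operatorname{osc}_{P_{\rho_i}}\psi\le Ce_0\rho_i$. Now apply (5). If $R\ge q_0/4$, then $\rho_i\ge cq_0$, so (5) also bounds the normal derivative $q_0|D_t\psi|$. ∎

**Proof of Theorem A.** For $R\le4\langle z_0\rangle$, apply Proposition 4.2 with radius $R/4$.

For larger scales we use balls $B_\rho$ centered at $0$, and exact solutions as correctors. By Lemma 3.3, the solution $\big(2\log\rho\,D_x\phi,\ mD_{x'}\phi\big)$ differs from $z$ by $o(\rho)$ on $B_\rho$. For large $\rho$, Lemma 4.1 applies at $X_0=0$, and $P_{\kappa\rho}\supset B_{\kappa\rho}\times\{0\}$.

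Consequently there is $\rho_*$ with the following property. For $\rho\ge\rho_*$ and every solution $u$ on $B_\rho$, there is $b=(b_x,b')$ with $|b|\le C_1\rho^{-1}\operatorname{osc}_{B_\rho}u$ and
$$\operatorname*{osc}_{B_{\kappa\rho}}\big(u-2\log\rho\ b_x\cdot D_x\phi-m\,b'\cdot D_{x'}\phi\big)\le\frac{\kappa^\gamma}2\operatorname*{osc}_{B_\rho}u.\tag{12}$$

Iterate (12), starting from a radius $R_1$. The $i$-th vector has length at most $C2^{-i}R_1^{-1}\operatorname{osc}_{B_{R_1}}u$. On $B_\rho$ we have $|D_x\phi|\le C\rho/\log\rho$ and $|D_{x'}\phi|\le C\rho$. Summing gives
$$\operatorname*{osc}_{B_\rho}u\le C\,\frac{\rho\log R_1}{R_1\log\rho}\operatorname*{osc}_{B_{R_1}}u\qquad(3\le\rho\le R_1).$$
If $R>4\langle z_0\rangle$, take $R_1=R/2$ and $\rho=2\langle z_0\rangle$. Then apply Proposition 4.2 with radius $\langle z_0\rangle\ge cq_0$; its proof is unchanged when $q_0/4$ is replaced by $cq_0$. This proves the estimate.

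If $d\ge1$, the solution $u=\partial_{x_1}\phi$ has $Du(0)\ne0$ and $\operatorname{osc}_{B_R}u\le CR/\log R$. So the logarithm is necessary.

Finally, let $u=O(|z|^\gamma)$, where we may assume $1<\gamma<2$. Fix $\rho\ge\rho_*$ and iterate (12) from radius $\kappa^{-i}\rho$. On $B_\rho$, the distance from $u$ to the span of $1,\partial_1\phi,\dots,\partial_n\phi$ is then at most $C2^{-i}\rho^\gamma$. Let $i\to\infty$, and then $\rho\to\infty$. ∎

## 5. Proofs of Theorems B and C

Let $A$ denote the bracket on the right side of Theorem B, and put $\sigma_0=\sigma(z_0)$. On $B$, the function $\sigma$ is comparable to $\sigma_0$, and $q^2\ge c\sigma_0^2\ge cR$. Hence
$$|F|\le CA.\tag{13}$$

In Steps 1–3 we assume $h=\infty$. If $R\le\Lambda q_0$ for a fixed $\Lambda$, the theorem follows from (4) at scale $\min(R,cq_0)$. We may therefore put $R'=\epsilon R$, with $\epsilon$ small and fixed, and assume $R'\ge q_0+\sigma_0$. Let $B'=B_{R'}(z_0)$ and $\eta_0=\phi(z_0)$. Let $\omega$ be the envelope of $|F|/R+|\nabla^\Sigma F|$ on $B$, so that $\sum\omega(s_j)\le CA$.

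**Step 1: paths in level sets.** By (9), $\phi_r\ge r/m-C\sigma_0$ on $B$. Thus, within $B$,
$$\text{increasing $r$ by }C(\sqrt a+\sigma_0)\text{ increases $\phi$ by at least }a.\tag{14}$$

We claim that any two points of $\Sigma_\eta\cap\bar B'$ at distance $l$ are joined by a path in $\Sigma_\eta\cap B$ of length at most $C(l+\sigma_0)$.

First rotate the point with smaller $r$ until the two $x'$-components have the same direction. This costs length at most $\pi l/2$ and does not increase the distance. On the resulting chord, $\eta-C_0l^2\le\phi\le\eta$. By (14), $\Sigma_\eta$ lies at most $C(l+\sigma_0)$ above the chord in the direction $\partial_r$. The part of $\Sigma_\eta$ above the chord is a convex plane arc, so its length is at most $C(l+\sigma_0)$. For small $\epsilon$ the whole construction stays in $B$.

**Step 2: removing a function of the height.** Let $I=\phi(\bar B')\cap[\eta_0-R',\infty)$. For $\eta\in I$ choose, measurably in $\eta$, a point $z_\eta\in\Sigma_\eta$ nearest to $z_0$. Put $k(\eta)=F(z_\eta)$ on $I$, and $k=0$ elsewhere.

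Suppose $\eta=\eta_0+a$ with $a\ge0$. Then $|z_\eta-z_0|\le C(\sqrt a+\sigma_0)$ by (14). The point $(z_\eta,x_{n+1}(X_0))$ has $T_0-T=a$, so it lies in some $S_j$ with $\lambda\le C$. By (6) and (7), $|k(\eta)|\le CRs_j^{-2}\omega(s_j)$. Using (13) for $\eta<\eta_0$, we obtain $\int|k|\le CAR$.

Define
$$U(\eta)=\int_{-\infty}^\eta(1-e^{\eta'-\eta})k(\eta')\,d\eta' .$$
Then $U''+U'=k$, $|U|\le CAR$ and $|U'|+|U''|\le CA$. By (3),
$$\tilde F:=F-\mathcal L(U\circ\phi)=F-k(\phi)+O(AH^2).$$

**Step 3: summing over slabs.** We work on the cylinder $\mathcal Z=B'\times(T_0-R'^2,T_0]$. We claim that
$$|\tilde F|\le C\,a_j\,s_j^{-1}\lambda^4\quad\text{on }\mathcal Z\cap S_j,\qquad a_j=\omega(s_j)+A/s_j.\tag{15}$$
The term $O(AH^2)$ obeys this bound by (6). Let $X=(z,x_{n+1})\in\mathcal Z\cap S_j$ and $\eta=\phi(z)$. There are two cases.

* If $\eta<\eta_0-R'$, then $k(\eta)=0$ and $|X-X_0|\ge R'$. So $|F|\le Rq^{-2}\omega(q)\le C\lambda s_jq^{-2}\omega(q)$, and (6) and (7) apply.
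* If $\eta\in I$, then $|z-z_\eta|\le2|z-z_0|$. Step 1 joins $z$ to $z_\eta$ in $\Sigma_\eta$ by a path of length at most $C\lambda s_j$. Lifted with $x_{n+1}$ fixed, this path stays in $S_j$ and within distance $C\lambda s_j$ of $X_0$. Along it, $|\nabla^\Sigma F|\le C\lambda^3s_j^{-2}\omega(s_j)$. Integration bounds $|F-k(\phi)|$ as required.

This proves (15). Since $s_0\ge1$, we have $\sum a_j\le CA$.

Let $\psi_j=\mathcal G(\tilde F1_{S_j})$, for those $j$ with $S_j\cap\mathcal Z\ne\emptyset$. By (15) and Lemma 2.1, $|\psi_j|\le Ca_js_jE_{s_j}$. For $j\ge1$ we have $\mathcal P\psi_j=0$ in $P_{s_{j-1}}\subset\mathcal Z$. So Proposition 4.2 gives $|\nabla\psi_j(X_0)|\le Ca_j$. For $j=0$ the same bound follows from (4).

The function $\psi=u-U\circ\phi+\sum_j\psi_j$ solves $\mathcal P\psi=0$ in $\mathcal Z$. Its parabolic boundary values are bounded by $CAR$. So $|\nabla\psi(X_0)|\le CA$ by Proposition 4.2. Adding these bounds gives $|\nabla u(z_0)|\le CA$.

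**Step 4: the case $h<\infty$.** The operator $\mathcal L$ has bounded drift, and $M$ has bounded geometry. So for bounded $R$ the theorem is the elliptic interior estimate at scale $\min(1,R)$. We may thus assume $R$ is large. Then $H$ is small on $B$, so $\mathcal L\phi\ge\frac34$ and $|\nabla\phi|\ge\frac12$ there.

Let $z_1\in\Sigma_h\cap B_{R/2}(z_0)$. By (13), the function $CA(h-\phi)+4A|z-z_1|^2/R$ is an upper barrier for $\pm u$ on $\Omega_h\cap B_{R/2}(z_1)$. Hence $|\nabla u(z_1)|\le CA$.

Extend $u$ and $F$ by zero to $\{\phi\ge h\}$. Solve $\mathcal L\hat u=F$ in $B_{R/2}(z_0)$ with boundary values $u$. Then $\mathcal L(u-\hat u)$ is a measure on $\Sigma_h$ whose density is at most $CA$ in absolute value.

The function $\zeta=\min(1,e^{(h-\phi)/2})$ satisfies $\mathcal L\zeta\le0$, and $\mathcal L\zeta$ has density at most $-\frac14$ on $\Sigma_h$. The weak maximum principle gives $|u-\hat u|\le CA\zeta\le CA$.

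Since $\phi(z_0)\le h-1$, the interior estimate at scale $1$ gives $|\nabla(u-\hat u)(z_0)|\le CA$. Steps 1–3 apply to $\hat u$. This proves Theorem B. ∎

**Proof of Theorem C.** Corollary 3.2 on $\mathcal O_\ell\cap\Omega_h$ gives $|u|\le C\Psi$. Now apply Theorem B on $B(z)$. ∎

## 6. Proof of Corollary D

Here $d=m=1$, and we may take $A=1$. Let
$$\mathcal O=\{y>\ell,\ h_0<\phi<h\}\subset\mathcal O_{\ell/2},\qquad\mathcal O'=\mathcal O\cap\Omega_{h_1},$$
$$L=|\tau|,\qquad\varrho=x/\sqrt L,\qquad K=xL^{-1-\mu}.$$
We write $\approx$ for two-sided bounds with constants independent of $h$ and $h_1$.

**Step 1: geometry.** By [CHH2, §2], $\sqrt2-v\approx y^2/L=\varrho^2/\phi$ on $\mathcal O$. In particular $x^2\le C(M)\,\phi\log\phi$. Together with Lemma 3.3 this gives
$$x\approx\langle z\rangle,\quad L\approx\log x,\quad\phi_x\approx\sigma\approx x/L,\quad q\approx r+\sigma,\quad|\nabla^\Sigma r|\approx\sigma/q .$$
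Where $v\ge\theta$, we have $\phi_r\approx q\approx\sqrt\phi\ge c\varrho$ and $|\nabla^\Sigma x|\approx1$. Where $v\le\theta$, we have $\sqrt\phi\approx\varrho\ge cq$.

Theorem A applied to $\phi_x$ gives $|D\phi_x|\le C/L$. It follows that $|\nabla^\Sigma\phi_r|\le C/L+C|\nabla^\Sigma r|\le C\sigma/q$. Hence
$$|\nabla^\Sigma\log\phi_x|\le C/x,\qquad\text{and}\qquad|\nabla^\Sigma\log\phi_r|\le C/x\ \text{ where }v\ge\theta.\tag{16}$$

**Step 2: the size of $u$.** Hypothesis (H2) gives
$$q^2|F|\le CxK(\varrho/q)^2\quad(v\ge\theta),\qquad q^2|F|\le CxK\big((q/\varrho)^2+\sigma/r\big)\quad(v\le\theta).$$
Summing geometric series, we get $[F]^*_{B(z)\cap\mathcal O}\le CxK$. By (H1), $|u|\le C\Psi$ on $\partial\mathcal O$, where
$$\Psi(s)=s^2(\log s)^{-1-\mu}\Big(1+(\log h)^{1/2}\big(s/\sqrt h\big)^{1/\varepsilon}\Big).$$
In part 2 of the corollary we omit the last factor. The doubling constant of $\Psi$ is independent of $h$, so Corollary 3.2 gives $|u|\le C\Psi$ on $\mathcal O$.

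Let $z_0$ be a point in the asserted range. Since $\sqrt\phi$ is Lipschitz and $\phi$ is proper, the ball $B=B_{cx_0}(z_0)$ lies in $\{y>\ell,\ \phi>h_0\}$ for a small $c=c(\ell,h_0)$.

In part 1 we have
$$x_0^2\le C(M)\,h_1/(\log h_1)^\varepsilon\le C(M)\,h/(\log h)^\varepsilon .$$
So the last factor of $\Psi$ is bounded on $B$. Also $\phi<x^2/\ell^2<h_1$ on $B$, because $\ell$ is large. In both parts, $|u|\le CxK$ on $B\cap\Omega_h$.

**Step 3: the regular part.** Hypothesis (H3) allows a singularity on the axis, which we split off. Integrating (H3) from $v=\theta$ gives $|G|\le CL^{-\mu}(L^{1/2}+1/v)$ on $\mathcal O'$. Together with (16), this yields on $\mathcal O'$
$$|F|\le CL^{-\mu}\Big(1+\frac\sigma r\Big),\qquad q^2|\nabla^\Sigma F|\le\frac{Cq^2|F|}x+CK\Big(\frac{\sigma q}{r^2}+\frac q\varrho\Big)\qquad(v\le\theta),$$
$$q^2|\nabla^\Sigma F|\le CK(\varrho/q)^2\qquad(v\ge\theta).$$

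Write $F=F_1+F_2$ with $F_2=\chi(r/\sigma)F$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|F_2|\le CK/r$, and
$$q^2\big(|F_1|/x+|\nabla^\Sigma F_1|\big)\le CK\big(\min(q/\varrho,\varrho/q)+\sigma/q\big).$$
The right side is summable over dyadic $q\ge c\sigma$.

Let $u_2$ solve $\mathcal Lu_2=F_2$ in $\mathcal O'$ with zero boundary values. It is rotationally invariant. Since $[F_2]^*_{B(z)\cap\mathcal O'}\le CK\sigma$, Corollary 3.2 gives $|u_2|\le CK\sigma$. Theorem B, applied to $u-u_2$ on $B$, now gives $|\nabla(u-u_2)(z_0)|\le CK$.

**Step 4: the singular part.** We show that $|\nabla^\Sigma u_2(z_0)|\le CK$. Put $r_0=r(z_0)$ and $\rho=c\sigma(z_0)$. The neighborhoods of size $\rho$ used below lie over $\mathcal O'$, because $\sigma^2\le C\phi/L$.

If $r_0\ge\rho/2$, use (4) at scale $\rho/4$. If $r_0=0$, the claim follows from symmetry.

Otherwise form $\mathcal G$ on the invariant cylinder $B_\rho((x_0,0))\times(T_0-\rho^2,T_0]$. Define slabs $S_j$ as before, but with $s_j=2^jr_0$. By Lemma 2.1, the invariant functions $\psi_j=\mathcal G(F_21_{S_j})$ satisfy $|\psi_j|\le CKs_jE_{s_j}$. Estimate (4) at scale $r_0/2$ gives $|\nabla\psi_0(X_0)|\le CK$.

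For $j\ge1$, estimate (5) gives $|\nabla\psi_j|+s_j|\nabla^2\psi_j|\le CK$ on $P_{cs_j}$. Restrict $\psi_j(\cdot,T_0)$ to the level surface through $z_0$, whose curvature is at most $C/\sigma$. By symmetry, the restriction has a critical point on the axis, at distance at most $Cr_0$ from $z_0$. Hence
$$|\nabla^\Sigma\psi_j(X_0)|\le CKr_0/s_j=CK2^{-j}.$$
If the critical point lies outside $P_{cs_j}$, then $j$ is bounded and this follows from the gradient bound.

Finally, $u_2+\sum\psi_j$ solves the homogeneous equation and is bounded by $CK\sigma$. By (5), its gradient at $X_0$ is at most $CK$. Summing proves the claim.

**Step 5: conclusion.** We have shown $|u|/x+|\nabla^\Sigma u|\le CK$ at $z_0$. By (16),
$$|w_y|=\frac{|\nabla^\Sigma(u/\phi_r)|}{|\nabla^\Sigma x|}\le\frac{CK}{\sqrt\phi}\le CL^{-1/2-\mu}(\sqrt2-v)^{1/2}\qquad(v\ge\theta),$$
$$|W_v|=\frac{|\nabla^\Sigma(u/\phi_x)|}{|\nabla^\Sigma r|}\le\frac{CKq}{\sigma^2}\le CL^{-\mu}(1+vL^{1/2})\qquad(v\le\theta).$$
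This is (1). ∎

**Remark (the edge strips).** Hypotheses (H1)–(H3) say nothing about $f$ across the edges $y=\ell$ and $\phi=h_0$. Interior estimates at those edges, including the ones invoked in [CHH3], need such information. Suppose in addition that $|g|\le A|\tau|^{-1-\mu}$ for $|y|\le\ell$, and that $|u|+|f|\le A$ in $\Omega_{h_0}$. Then (1) holds on both strips as well. For $\ell\le y\le\ell+1$ we have $q\approx x$, so (4) applies directly. On the bounded strip $h_0\le\phi\le eh_0$, apply Step 4 to $u$ itself.
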